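\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{MainTheorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\svol}{svol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\theenumi}{\roman{enumi}}

\title{Zonotopes and the convexity of Bernig's volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52A38, 52A40}

\begin{document}

\begin{abstract}
We give a short proof of Bernig's theorem that a certain functional built from projection bodies is a definition of volume, has extendibly convex densities in all dimensions, and exceeds the Holmes-Thompson volume on every non-Euclidean space. The proof uses finite sums of determinants and one Steiner symmetrization. It needs no maximizing measure and quotes no geometric inequality.
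\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Lebesgue measure on a finite-dimensional vector space is determined up to a factor, and a norm offers several reasonable ways of fixing this factor. For variational problems one wants a choice whose area functionals are convex. Gromov's mass* and Ivanov's volume have this property \cite{alvarez_thompson, ivanov}. The Holmes-Thompson volume has it in codimension one, but not in general \cite{bes}. Burago and Ivanov \cite{burago_ivanov} established it for the two-dimensional Busemann area, and their work led Bernig \cite{bernig} to a volume which is convex in every dimension.

We begin with the terminology, for which \cite{alvarez_thompson} is a general reference. All spaces are real and finite-dimensional, and $\omega_n$ is the volume of the Euclidean unit ball of dimension $n$. If $\dim V=n$, a norm on the line $\Lambda^nV$ is identified with the Lebesgue measure that gives the parallelotope spanned by $v_1,\ldots,v_n$ the norm of $v_1\wedge\ldots\wedge v_n$ as its volume.

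\begin{Definition} \label{def_volume}
A definition of volume is a choice of a norm $\mu_V$ on $\Lambda^nV$, for every $n$ and every $n$-dimensional normed space $V$, subject to two axioms.
\begin{enumerate}
\item On a Euclidean space, $\mu_V$ is the Euclidean volume.
\item If $f:V\to W$ is a linear contraction (i.e.\ $\|f\|\leq1$) between $n$-dimensional spaces, then $\Lambda^nf$ is a contraction.
\end{enumerate}
Its associated affine invariant is $B\mapsto\mu_V(B)$, where $B$ is the unit ball of $V$.
\end{Definition}

For instance, the Holmes-Thompson volume has the invariant
\begin{displaymath}
\mathcal V^{ht}(B)=\frac1{\omega_n}\svol(B\times B^\circ).
\end{displaymath}
Here $B^\circ\subset V^*$ is the dual unit ball, and $\svol$ is the product of a Lebesgue measure on $V$ with the dual measure on $V^*$.

\begin{Definition}
The $k$-density induced by $\mu$ on $V$ sends a non-zero simple $k$-vector $a$ to $\mu_W(a)$, where $W\subset V$ is the $k$-plane of $a$ with the restricted norm. It is extendibly convex if some norm on $\Lambda^kV$ agrees with it on simple $k$-vectors.
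\end{Definition}

Fix a Lebesgue measure on $V$. For a compact convex set $L\subset V$, let $\Pi L\subset V^*$ be its projection body and let $V_1(L,B)$ be the mixed volume $V(L,\ldots,L,B)$. Our purpose is to give a simpler proof of the main theorem of \cite{bernig}.

\begin{MainTheorem}[Bernig] \label{thm_main}
The functional
\begin{equation} \label{eq_functional}
\mathcal V(B):=\frac{\omega_n^{n-1}}{\omega_{n-1}^n}\sup\left\{\svol(B\times\Pi L): V_1(L,B)=1\right\}
\end{equation}
is the associated affine invariant of a definition of volume, all of whose $k$-densities are extendibly convex. Every unit ball $B$ satisfies
\begin{displaymath}
\mathcal V(B)\geq\mathcal V^{ht}(B),
\end{displaymath}
and equality holds if and only if $B$ is an ellipsoid.
\end{MainTheorem}

The only complete proof we know of is the original one. It rewrites \eqref{eq_functional} as a maximum over probability measures on $B^\circ$ and shows that there is exactly one even maximizer. This takes Minkowski's existence theorem for measures, Prokhorov's theorem, the Brunn-Minkowski inequality with its equality case, and the injectivity of the cosine transform. The Euclidean axiom is deduced from the uniqueness, and convexity from a lifting of measures. The comparison with $\mathcal V^{ht}$ is a separate argument, which quotes Lutwak's identities for the curvature image and the Busemann-Petty centroid inequality. That comparison also follows from the Blaschke-Santal\'o inequality and Petty's conjectured projection inequality, for which proofs were announced in 2026 \cite{cflxx, openai}, but this route is much deeper.

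Our starting point is that no maximizer is needed. The Euclidean axiom consists of two inequalities. One is a special case of $\mathcal V\geq\mathcal V^{ht}$, which must be proved anyway, and the other comes out of the same symmetrization. We may therefore leave the supremum unattained and work with finite sums.

Let $\|\cdot\|_*$ be the dual norm. Call a finite family $\xi_1,\ldots,\xi_N\in V^*$ {\it admissible} if $\sum_i\|\xi_i\|_*\leq1$.

\begin{MainTheorem}[Description of $\mathcal V$ by finite sums] \label{thm_sums}
For $k\geq1$ and $a\in\Lambda^kV$ put
\begin{displaymath}
F_V(a):=c_k\sup\sum_{i_1<\dots<i_k}\left|\langle\xi_{i_1}\wedge\ldots\wedge\xi_{i_k},a\rangle\right|,\qquad c_k:=\frac{k^k\omega_k^{k-1}}{\omega_{k-1}^k},
\end{displaymath}
where the supremum runs over admissible families of any length.
\begin{enumerate}
\item $F_V$ is a norm on $\Lambda^kV$.
\item If $f:W\to V$ is a linear contraction, then $F_V\circ\Lambda^kf\leq F_W$. If $f$ is an isometric embedding, then equality holds.
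\item For $k=\dim V$, the measure $F_V$ gives the unit ball $B$ the volume $\mathcal V(B)$.
\end{enumerate}
\end{MainTheorem}

The ingredients have the following sources. For $k=2$, these sums and the idea of extending the covectors appear in \cite[Section 2]{burago_ivanov}. For general $k$, they are Bernig's integrals evaluated at finitely supported measures, and Theorem \ref{thm_sums} is a discrete form of his construction. The two inequalities of Lemma \ref{lem_steiner} are due to Urysohn and to Busemann \cite{busemann}; the second is equivalent to the centroid inequality quoted in \cite{bernig}. We prove both in full, by the classical method of Blaschke, Busemann and Groemer \cite{groemer}, ending with Brunn's midpoint characterization of ellipsoids. The use of random zonotopes and the law of large numbers follows Vitale \cite{vitale} and Paouris-Pivovarov \cite{paouris_pivovarov}. What we contribute is the reduction of the whole theorem to these elementary steps.

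The proof occupies Sections \ref{sec_sums} and \ref{sec_main}. Section \ref{sec_further}, which is not part of it, recovers the Burago-Ivanov theorem and shows that every convex definition of volume dominates the Holmes-Thompson volume.

\section{Notations and background} \label{sec_background}

For computations we identify $V$ and $V^*$ with $\R^n$ by dual bases, chosen so that the fixed Lebesgue measure is the standard one, $\vol$. The Euclidean unit ball is $D$, and $\sigma$ is the uniform probability measure on its boundary. We write $h(K,\cdot)$ for the support function of $K$, and $\mathcal K_0^s$ for the set of origin-symmetric compact convex sets with non-empty interior.

If $n=1$, then \eqref{eq_functional} is to be read with $\vol B=1$. In that case $\mathcal V=\mathcal V^{ht}=2$ and $F_V$ is the given norm, so nothing needs proof. We assume $n\geq2$ from now on.

We use the following textbook facts \cite{gruber, schneider}.

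\subsubsection*{Zonotopes}
For a finite family $\xi=(\xi_1,\ldots,\xi_N)$ in $\R^n$, let $Z(\xi)$ be the Minkowski sum of the segments $[-\xi_i/2,\xi_i/2]$. Then \cite[Section 5.3]{schneider}
\begin{equation} \label{eq_zonotope}
h(Z(\xi),u)=\frac12\sum_i|\langle\xi_i,u\rangle|,\qquad \vol Z(\xi)=\sum_{i_1<\dots<i_n}|\det(\xi_{i_1},\ldots,\xi_{i_n})|.
\end{equation}
The constant $c_n$ enters through the elementary formulas
\begin{equation} \label{eq_constant}
\frac12\int|\langle x,u\rangle|\,d\sigma(u)=r_n|x|,\qquad r_n:=\frac{\omega_{n-1}}{n\omega_n},\qquad c_n\omega_nr_n^n=1.
\end{equation}

\subsubsection*{Polytopes}
The projection body is defined by letting $h(\Pi L,u)$, for $|u|=1$, be the $(n-1)$-volume of the orthogonal projection of $L$ to $u^\perp$. Both $\Pi L$ and $V_1(L,B)$ are continuous in $L$ for the Hausdorff metric and homogeneous of degree $n-1$. The {\it facet vectors} of an $n$-dimensional polytope $L$ are its outer unit normals multiplied by the areas of the corresponding facets. If $\xi$ is the family of these vectors, then \cite[Sections 5.1 and 5.3]{schneider}
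\begin{equation} \label{eq_polytope}
\Pi L=Z(\xi),\qquad nV_1(L,B)=\sum_ih(B,\xi_i)=\sum_i\|\xi_i\|_*.
\end{equation}
By Minkowski's theorem on polytopes \cite[Theorem 8.2.1]{schneider}, finitely many non-zero vectors with pairwise different directions, which span $\R^n$ and sum to zero, are the facet vectors of a polytope.

\subsubsection*{Steiner symmetrization}
Let $K\in\mathcal K_0^s$, let $e$ be a unit vector, and let $P$ be the relative interior of the orthogonal projection of $K$ to $e^\perp$. For $y\in P$, denote the midpoint of the chord $K\cap(y+\R e)$ by $y+m(y)e$ and its length by $2\ell(y)>0$. The functions $m$ and $\ell$ are continuous, since $\ell\pm m$ are concave. The Steiner symmetral $S_eK\in\mathcal K_0^s$ is the closure of the open set
\begin{displaymath}
U:=\{y+se: y\in P,\ |s|<\ell(y)\}.
\end{displaymath}
Let $\rho$ be the orthogonal reflection in $e^\perp$. The maps
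\begin{displaymath}
T_\pm(y+se):=y+(s\pm m(y))e
\end{displaymath}
preserve volume and send $U$ onto the interiors of $K$ and $\rho K$, respectively. If $\vol K=\omega_n$, then $D$ is a Hausdorff limit of bodies obtained from $K$ by finitely many such symmetrizations \cite[Theorem 9.1]{gruber}.

\section{Proof of Theorem \ref{thm_sums}} \label{sec_sums}

(i) By multilinearity there is a constant $C_a$ such that each summand is at most $C_a\|\xi_{i_1}\|_*\cdots\|\xi_{i_k}\|_*$. The sum is then at most $C_a(\sum_i\|\xi_i\|_*)^k\leq C_a$. So $F_V$ is a supremum of seminorms which is finite everywhere. It vanishes only at $0$, because simple $k$-covectors span $\Lambda^kV^*$.

(ii) If $(\xi_i)$ is admissible in $V^*$, then $(f^*\xi_i)$ is admissible in $W^*$, and the sum for $(\xi_i)$ at $\Lambda^kf(a)$ equals the sum for $(f^*\xi_i)$ at $a$. This gives the inequality. If $f$ is an isometric embedding, then every admissible family in $W^*$ arises in this way, by the Hahn-Banach theorem.

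(iii) Let $\delta(B):=F_V(e_1\wedge\ldots\wedge e_n)$ be the density of $F_V$ with respect to $\vol$. By \eqref{eq_zonotope} and homogeneity,
\begin{equation} \label{eq_delta}
\delta(B)=c_n\sup_\xi\frac{\vol Z(\xi)}{\left(\sum_i\|\xi_i\|_*\right)^n},
\end{equation}
where $\xi$ runs over the finite families that span $\R^n$. By homogeneity and continuity in $L$,
\begin{equation} \label{eq_quotient}
\frac{\mathcal V(B)}{\vol B}=c_n\sup_L\frac{\vol\Pi L}{(nV_1(L,B))^n},
\end{equation}
where $L$ runs over the $n$-dimensional polytopes.

By \eqref{eq_polytope}, each quotient in \eqref{eq_quotient} occurs in \eqref{eq_delta}. Conversely, take a spanning family $\xi$. Discard its zero vectors, and replace the vectors lying on a common line by their sum, after changing signs so that they point the same way. Then replace each remaining vector $\eta$ by the pair $\pm\eta/2$. These steps change neither $Z(\xi)$ nor $\sum_i\|\xi_i\|_*$, and by Minkowski's theorem they produce the facet vectors of a polytope. Hence the two suprema agree, and $\mathcal V(B)=\delta(B)\vol B$. \qed

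\section{Proof of Theorem \ref{thm_main}} \label{sec_main}

For $K\in\mathcal K_0^s$ put
\begin{displaymath}
w(K):=\int h(K,u)\,d\sigma(u),\qquad M(K):=\E|\det(\xi_1,\ldots,\xi_n)|,
\end{displaymath}
where the $\xi_i$ are independent and uniformly distributed in $K$. Both functionals are continuous on $\mathcal K_0^s$. They are homogeneous of degrees $1$ and $n$, respectively.

\begin{Lemma}[Urysohn, Busemann] \label{lem_steiner}
Every $K\in\mathcal K_0^s$ satisfies
\begin{displaymath}
w(K)^n\geq\frac{\vol K}{\omega_n},\qquad \frac{M(K)}{M(D)}\geq\frac{\vol K}{\omega_n}.
\end{displaymath}
The second inequality is strict unless $K$ is an ellipsoid.
\end{Lemma}

\proof
We may assume $\vol K=\omega_n$. Since iterated symmetrals of $K$ approach $D$, the inequalities follow if symmetrization increases neither $w$ nor $M$.

For $x\in U$ we have $x=\frac12(T_+x+T_-x)$. Hence $S_eK\subset\frac12(K+\rho K)$, and $w(S_eK)\leq w(K)$.

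Next let $x_i=y_i+s_ie$, $1\leq i\leq n$, be independent and uniform in $U$, and set
\begin{displaymath}
\alpha:=\det(y_i+s_ie)_{i=1}^n,\qquad\beta:=\det(y_i+m(y_i)e)_{i=1}^n.
\end{displaymath}
The determinant is linear in the row of $e$-coordinates, so $\det(T_+x_i)_{i=1}^n=\alpha+\beta$. Changing the signs of all $s_i$ preserves the distribution, changes the sign of $\alpha$ and fixes $\beta$. Therefore
\begin{equation} \label{eq_max}
M(K)=\E\frac{|\alpha+\beta|+|\alpha-\beta|}2=\E\max(|\alpha|,|\beta|)\geq\E|\alpha|=M(S_eK).
\end{equation}
This proves both inequalities.

Suppose that $M(K)=M(D)$. As $M(S_eK)\geq M(D)$, equality holds in \eqref{eq_max} for every $e$. By continuity, $|\beta|\leq|\alpha|$ everywhere on $U^n$. Taking all $s_i=0$ gives $\alpha=0$, so $\beta=0$ for all $y_1,\ldots,y_n\in P$. Thus the midpoints $y+m(y)e$ span a proper subspace $H$. It projects onto $e^\perp$, so $\R^n=H\oplus\R e$. The linear map $R_e$ which fixes $H$ pointwise and sends $e$ to $-e$ reverses each chord over $P$, and hence preserves $K$.

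A linear map preserving $K$ has determinant $\pm1$, and its transpose preserves $K^\circ$. It therefore preserves the scalar product
\begin{displaymath}
Q(x,x'):=\int_{K^\circ}\langle x,v\rangle\langle x',v\rangle\,dv.
\end{displaymath}
So $R_e$ is the $Q$-orthogonal reflection along $e$. Two distinct points $x,x'$ of equal $Q$-length are exchanged by $R_e$ for $e$ parallel to $x-x'$. Consequently $K$ is a ball for $Q$, that is, an ellipsoid.
\endproof

\begin{Lemma} \label{lem_random}
Every unit ball $B$ satisfies $\delta(B)\geq M(B^\circ)/M(D)$.
\end{Lemma}

\proof
Let $\xi_1,\xi_2,\ldots$ be independent and uniform in $B^\circ$, and put $Z_N:=\frac1NZ(\xi_1,\ldots,\xi_N)$. By \eqref{eq_zonotope},
\begin{equation} \label{eq_limit}
\E\vol Z_N=\frac1{N^n}\binom Nn M(B^\circ)\longrightarrow\frac{M(B^\circ)}{n!}.
\end{equation}
By \eqref{eq_delta}, $c_n\vol Z_N\leq\delta(B)\big(\frac1N\sum_{i\leq N}\|\xi_i\|_*\big)^n$. The distribution function of $\|\xi_i\|_*$ is $t^n$ on $[0,1]$, so its mean is $q:=n/(n+1)$. The law of large numbers and bounded convergence give
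\begin{equation} \label{eq_general}
\frac{c_n}{n!}M(B^\circ)\leq\delta(B)q^n.
\end{equation}

Now take $B=D$. For each unit vector $u$, the law of large numbers and \eqref{eq_constant} give $h(Z_N,u)\to\frac12\E|\langle\xi_1,u\rangle|=qr_n$ almost surely. These support functions are $1$-Lipschitz, so convergence on a countable dense set of unit vectors is uniform convergence. Thus $Z_N\to qr_nD$ almost surely. Since $Z_N\subset D$, bounded convergence and \eqref{eq_limit} yield
\begin{equation} \label{eq_ball}
\frac{c_n}{n!}M(D)=c_n\omega_n(qr_n)^n=q^n.
\end{equation}
Divide \eqref{eq_general} by \eqref{eq_ball}.
\endproof

\proof[Proof of Theorem \ref{thm_main}]
Let $\mu_V$ be the norm $F_V$ on the top exterior power of $V$. By Theorem \ref{thm_sums}, it satisfies axiom (ii) of Definition \ref{def_volume}, and $\mu_V(B)=\mathcal V(B)$. Part (ii) of that theorem, applied to the inclusion of a $k$-plane $W\subset V$, shows that $\mu_W(a)=F_V(a)$ for $a\in\Lambda^kW$. So the norm $F_V$ on $\Lambda^kV$ extends the $k$-density. (For $k=0$ there is nothing to prove.)

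Lemmas \ref{lem_random} and \ref{lem_steiner} give
\begin{equation} \label{eq_comparison}
\delta(B)\geq\frac{M(B^\circ)}{M(D)}\geq\frac{\vol B^\circ}{\omega_n}.
\end{equation}
Multiplying by $\vol B$, we obtain $\mathcal V(B)\geq\mathcal V^{ht}(B)$. The inequality is strict unless $B^\circ$, and with it $B$, is an ellipsoid.

Finally let $V$ be Euclidean. By Theorem \ref{thm_sums} (iii), $\mathcal V$ does not depend on the fixed Lebesgue measure, so we may use coordinates in which $B=D$. An admissible spanning family $\xi$ has $w(Z(\xi))=r_n\sum_i|\xi_i|\leq r_n$. Lemma \ref{lem_steiner} then gives $c_n\vol Z(\xi)\leq c_n\omega_nr_n^n=1$. Hence $\delta(D)\leq1$, while $\delta(D)\geq1$ by \eqref{eq_comparison}. This proves axiom (i) and shows that $\mathcal V=\omega_n=\mathcal V^{ht}$ on ellipsoids.
\endproof

\section{Affine inequalities} \label{sec_further}

As observed in \cite{bernig}, Theorem \ref{thm_main} contains the convexity theorem of \cite{burago_ivanov}.

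\begin{Corollary}[Burago-Ivanov]
Busemann's $2$-density, which gives area $\pi$ to the unit disc of every plane, is extendibly convex.
\end{Corollary}

\proof
For $n=2$, the body $\Pi L$ is $L+(-L)$ turned through a right angle. Minkowski's planar inequality $\vol A\vol B\leq V_1(A,B)^2$, with $A=L+(-L)$, gives $\vol B\vol\Pi L\leq4V_1(L,B)^2$. Equality holds when $L$ is a dilate of $B$. So $\mathcal V(B)=\pi$, and Theorem \ref{thm_main} applies.
\endproof

Apart from its equality case, the inequality in Theorem \ref{thm_main} is forced by convexity alone. We have not seen this stated before. The proof views symmetrization as a shadow system in the sense of Shephard \cite{shephard}. For Busemann's volume the conclusion is the symmetric Blaschke-Santal\'o inequality, which Campi and Gronchi \cite{campi_gronchi} proved by means of shadow systems.

\begin{Proposition}
Let $\nu$ be a definition of volume whose density of codimension one is convex in every normed space. Then its associated affine invariant is at least $\mathcal V^{ht}$.
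\end{Proposition}

\proof
For $K\in\mathcal K_0^s$, let $d(K)$ be the $\nu$-volume of the unit cube in $\R^n$ with the norm $h(K,\cdot)$. We must show that $d(K)\geq\vol K/\omega_n$. By the axioms, $d$ is increasing, $d(gK)=|\det g|\,d(K)$ for $g\in\mathrm{GL}(n)$, and $d(D)=1$. In particular $d$ is continuous, so it suffices to prove $d(S_eK)\leq d(K)$.

If $m$ is linear, then $K$ is the image of $S_eK$ under a linear shear, and equality holds. Otherwise
\begin{displaymath}
\|(v,\tau)\|:=\sup_{y+se\in U}|\langle y+se,v\rangle+\tau m(y)|
\end{displaymath}
is a norm on $\R^n\times\R$. For $t=1,0,-1$, the embedding $j_t(v):=(v,t\langle e,v\rangle)$ pulls it back to the support function of $K$, $S_eK$, $\rho K$, respectively. Since $j_t-j_0$ is $t$ times a map of rank one, $\Lambda^nj_t(e_1\wedge\ldots\wedge e_n)$ is an affine function of $t$. Convexity of the $n$-density now gives $d(S_eK)\leq\frac12(d(K)+d(\rho K))=d(K)$.
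\endproof

\begin{thebibliography}{99}

\bibitem{alvarez_thompson}
J.~C. \'Alvarez Paiva and A.~C. Thompson.
Volumes on normed and Finsler spaces.
In {\em A sampler of Riemann-Finsler geometry}, MSRI Publ. 50, pages 1--48. Cambridge Univ. Press, 2004.

\bibitem{bernig}
A.~Bernig.
Centroid bodies and the convexity of area functionals.
{\em J. Differential Geom.}, 98(3):357--373, 2014. arXiv:1305.1437.

\bibitem{burago_ivanov}
D.~Burago and S.~Ivanov.
Minimality of planes in normed spaces.
{\em Geom. Funct. Anal.}, 22:627--638, 2012. arXiv:1204.1543.

\bibitem{busemann}
H.~Busemann.
Volume in terms of concurrent cross-sections.
{\em Pacific J. Math.}, 3:1--12, 1953.

\bibitem{bes}
H.~Busemann, G.~Ewald, and G.~C. Shephard.
Convex bodies and convexity on Grassmann cones I--IV.
{\em Math. Ann.}, 151:1--41, 1963.

\bibitem{campi_gronchi}
S.~Campi and P.~Gronchi.
On volume product inequalities for convex sets.
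{\em Proc. Amer. Math. Soc.}, 134:2393--2402, 2006.

\bibitem{cflxx}
Chen, Feng, Li, Xi, and Xu.
Petty's conjectured projection inequality in dimension three.
Preprint, 2026.

\bibitem{groemer}
H.~Groemer.
On some mean values associated with a randomly selected simplex in a convex set.
{\em Pacific J. Math.}, 45:525--533, 1973.

\bibitem{gruber}
P.~M. Gruber.
{\em Convex and discrete geometry}.
Springer, Berlin, 2007.

\bibitem{ivanov}
S.~V. Ivanov.
Volumes and areas of Lipschitz metrics.
{\em Algebra i Analiz}, 20(3):74--111, 2008.

\bibitem{openai}
OpenAI.
Petty's projection-volume conjecture in dimensions at least four.
Preprint, github.com/openai/math, September 2026.

\bibitem{paouris_pivovarov}
G.~Paouris and P.~Pivovarov.
A probabilistic take on isoperimetric-type inequalities.
{\em Adv. Math.}, 230:1402--1422, 2012.

\bibitem{schneider}
R.~Schneider.
{\em Convex bodies: the Brunn-Minkowski theory}.
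Second edition, Cambridge Univ. Press, 2014.

\bibitem{shephard}
G.~C. Shephard.
Shadow systems of convex sets.
{\em Israel J. Math.}, 2:229--236, 1964.

\bibitem{vitale}
R.~A. Vitale.
Expected absolute random determinants and zonoids.
{\em Ann. Appl. Probab.}, 1:293--300, 1991.

\end{thebibliography}

\end{document}
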